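\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsthm, mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)}, leftmargin=25pt}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\odd}{odd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Point hypergraphs, parity, and edge flips]
{Point hypergraphs on six vertices\\ via parity and edge flips}
\author{Claude}
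\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S38; Secondary 05C65, 05E45}
\keywords{skew polynomial algebras, point schemes, point hypergraphs,
edge flips, surface triangulations}

\begin{abstract}
Higashitani and Ueyama proved that a $3$-uniform hypergraph on six vertices
comes from the point scheme of a skew polynomial algebra exactly when it
satisfies a condition on four-vertex subsets and is not an octahedron with one
triangle removed. We give a short, self-contained proof that needs no
classification of circuits and no closure computations. In a suitably minimal
integral $2$-cycle obstructing realization, the triangles with odd coefficient
form an octahedron or a projective plane, and one edge flip shows that the
hypergraph has no other faces. The argument covers fewer than six vertices at
the same time. We also shorten the proof of their theorem on hypergraphs
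obtained from triangulated orientable surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Artin, Tate, and Van~den~Bergh \cite{ATV}, point schemes have
been a standard way of attaching commutative geometry to a noncommutative
graded algebra. For skew polynomial algebras this geometry is combinatorial.
Fix an algebraically closed field $\kk$ of characteristic $0$, and consider
\[
S_a=\kk\langle x_1,\dots,x_n\rangle/(x_ix_j-a_{ij}x_jx_i\mid 1\le i,j\le n),
\qquad a_{ii}=a_{ij}a_{ji}=1.
\]
Vit\'oria \cite{Vi} and Belmans, De~Laet, and Le~Bruyn \cite{BDL} showed that
the point scheme of $S_a$ is cut out of $\mathbb P^{n-1}$ by the monomials
$x_ix_jx_k$ for which $a_{ij}a_{jk}a_{ki}\ne1$. To determine the possible point
schemes, one therefore has to decide which sets of triples can be the set where
this product equals $1$. We use the terminology of Higashitani and Ueyama
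\cite{HU}.

\begin{dfn}
A \emph{triangle} on a finite set $V$ is a three-element subset of $V$.
A \emph{$3$-uniform hypergraph} $H=(V,\cH)$ is given by a set $\cH$ of
triangles, its \emph{faces}; the other triangles are its \emph{non-faces}.
It is a \emph{point hypergraph} if one can choose
$a_{ij}=a_{ji}^{-1}\in\kk^\times$, for distinct $i,j\in V$, so that
\[
\cH=\bigl\{\{i,j,k\}\mid a_{ij}a_{jk}a_{ki}=1\bigr\},
\]
and it is \emph{non-point} otherwise.
\end{dfn}

\begin{dfn}
The \emph{tetrahedron condition} on $H$ says that no four-element subset of $V$
contains exactly one non-face. We call $H$ an \emph{octahedral obstruction} if
$|V|=6$ and $\cH$ consists of seven of the eight triangles of an octahedron
with vertex set $V$.
\end{dfn}

The tetrahedron condition was introduced in \cite{BDL} under the name of
adequacy, and it was found there to characterize point hypergraphs on at most
five vertices. The same paper asserts that it suffices on six vertices.
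Higashitani and Ueyama showed that this fails for the octahedral obstruction,
and that there is no other exception \cite[Theorem~5.16]{HU}. Their proof,
which is the only one we know, first classifies the minimal linear dependences
among boundaries of triangles on six vertices into six types. It then runs
through the possible positions of a non-face in each type, computing the faces
that the tetrahedron condition forces, and finally analyzes the two surviving
configurations \cite[Lemmas~5.12--5.15]{HU}.

Our main purpose is to prove this theorem without that analysis
(see Theorem~\ref{thm:six}). A non-point hypergraph carries an integral
$2$-cycle involving exactly one non-face. We minimize the absolute value of the
coefficient of that non-face, and then the number of odd coefficients.
Modulo $2$, adding the boundary of a tetrahedron cancels all the triangles that
it shares with the cycle. So no tetrahedron contains three odd triangles, and
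the link of a single vertex shows that the odd triangles form an octahedron or
a six-vertex projective plane. Any further face would allow an edge flip that
preserves minimality. This is impossible, because all vertices have the same
degree in these two surfaces and a flip destroys that property.

We also reprove the other characterization in \cite{HU}, which concerns
hypergraphs obtained by removing triangles from an orientable surface
(see Theorem~\ref{thm:surface}). One description of the obstructing cycles
treats removal of triangles and removal of vertices together. This makes the
deformation of parameters in \cite[Lemma~3.8]{HU} unnecessary. We do not
consider the moduli spaces constructed in \cite{HU}.

Several ingredients are known. Lemma~\ref{lem:criterion} is the part of
\cite[Theorem~2.2 and Lemma~3.7]{HU} that we need, with essentially the same
proof. The six-vertex projective plane is classical; it is also the
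$3$-graph of Frankl and F\"uredi \cite{FF} in which any four vertices span two
triples, and its realization by signs is due to \cite[Section~3]{BDL}.
Reduction of cycles by boundaries of simplices is standard in the study of
simplicial matroids; see \cite[Section~5]{CLS}. Plane graphs were used earlier
to build minimal obstructions to group labelling in \cite{DFP}. Our
contribution is the choice of the minimal cycle, together with the flip that
determines the whole hypergraph from it. The proofs of the two theorems do not
depend on any of these papers.

\section{Cycles and a criterion for point hypergraphs}

In this section, we reduce both theorems to questions about integral
$2$-cycles.

Chains are oriented simplicial chains with integer coefficients in the full
simplex on $V$. Thus $(j,i)=-(i,j)$, the symbol $(i,j,k)$ is alternating, and
\[
\partial(i,j,k)=(i,j)+(j,k)+(k,i).
\]
We write $\vec T$ for a triangle $T$ with a chosen orientation, and $\supp(z)$
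for the set of triangles with nonzero coefficient in a $2$-chain $z$.
A \emph{$2$-cycle} is a $2$-chain with $\partial z=0$. For example, a
four-element set $Q=\{i,j,k,l\}$ gives a $2$-cycle, defined up to sign,
\[
t_Q=(j,k,l)-(i,k,l)+(i,j,l)-(i,j,k).
\]

\begin{dfn}
A \emph{witness} for $H$ is a $2$-cycle whose support contains exactly one
non-face of $H$. Its \emph{weight} is the absolute value of the coefficient of
that non-face.
\end{dfn}

\begin{lem}\label{lem:criterion}
Let $H=(V,\cH)$ be a $3$-uniform hypergraph.
\begin{enumerate}
\item If $H$ has a witness of weight $1$, then $H$ is non-point.
\item If $H$ has no witness, then $H$ is a point hypergraph.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Parameters realizing $H$ define a homomorphism $\varphi$ from the
$1$-chains to $\kk^\times$ by $\varphi(i,j)=a_{ij}$, and
$\varphi(\partial\vec T)=1$ exactly when $T$ is a face. A witness $z$ of weight
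$1$ with non-face $N$ would give
$1=\varphi(\partial z)=\varphi(\partial\vec N)^{\pm1}\ne1$.

(2) Let $L$ be the $\QQ$-span of the boundaries of the faces. No non-face $N$
has $\partial\vec N\in L$, since clearing denominators would produce a witness.
A vector space over $\QQ$ is not a finite union of proper subspaces. Hence some
linear form $\nu$ on the rational $1$-chains vanishes on $L$ and on none of the
$\partial\vec N$. Scale $\nu$ so that all $\nu(i,j)$ are integers, and put
$a_{ij}=2^{\nu(i,j)}$. Then $a_{ij}a_{jk}a_{ki}=2^{\nu(\partial(i,j,k))}$
equals $1$ exactly on the faces.
\end{proof}

\section{At most six vertices}

In this section, we prove the main theorem. It involves two sets of triangles,
each on six vertices:
\begin{align*}
\cO&=\bigl\{\{\infty,i,i+1\},\ \{\infty',i,i+1\}\mid i\in\ZZ/4\bigr\},\\
\cP&=\bigl\{\{\infty,i,i+1\},\ \{i,i+1,i+3\}\mid i\in\ZZ/5\bigr\}.
\end{align*}
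The first is the octahedron: its eight triangles take one vertex from each of
the opposite pairs $\{0,2\}$, $\{1,3\}$, $\{\infty,\infty'\}$. The second has
ten triangles and is the six-vertex projective plane.

\begin{lem}\label{lem:two}
Let $\mathcal S$ be $\cO$ or $\cP$.
\begin{enumerate}
\item Every vertex lies in exactly $|\mathcal S|/2$ triangles of $\mathcal S$.
\item Every triangle outside $\mathcal S$ lies in a four-element set that
contains two triangles of $\mathcal S$.
\item The hypergraph with face set $\mathcal S$ is a point hypergraph.
\item The set $\cO$ is the support of a $2$-cycle with coefficients $\pm1$,
whereas $\cP$ is not the support of any $2$-cycle.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is immediate from the definitions.

(2) A triangle outside $\cO$ consists of an opposite pair and a vertex from a
second pair; add a vertex from the third pair. The triangles outside $\cP$ are
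$\{\infty,i,i+2\}$ and $\{i,i+1,i+2\}$. Both lie in $\{\infty,i,i+1,i+2\}$,
which contains $\{\infty,i,i+1\}$ and $\{\infty,i+1,i+2\}$.

(3) Give the parameter $-1$ to the opposite pairs in the case of $\cO$, and to
the pairs $\{i,i+2\}$ in the case of $\cP$. Give the parameter $1$ to all other
pairs. A triangle in $\mathcal S$ has zero or two pairs with parameter $-1$,
and a triangle outside $\mathcal S$ has exactly one.

(4) This expresses that the sphere is orientable and the projective plane is
not. Explicitly, for $\cO$ take
$\sum_i\bigl((\infty,i,i+1)-(\infty',i,i+1)\bigr)$. For $\cP$, suppose that
$\sum_i\bigl(c_i(\infty,i,i+1)+d_i(i,i+1,i+3)\bigr)$ is a cycle. The edges
$(\infty,i)$, $(i,i+1)$, and $(i,i+2)$ give $c_i=c_{i-1}$, $d_i=-c_i$, and
$d_{i-1}+d_{i+2}=0$, respectively. So all coefficients vanish.
\end{proof}

The next lemma recognizes $\cO$ and $\cP$ from the link of one vertex.

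\begin{lem}\label{lem:link}
Let $Z$ be a nonempty set of triangles on $V$, where $|V|\le6$. Suppose that
every pair of vertices lies in an even number of triangles of $Z$, and that no
four-element set contains three triangles of $Z$. Then $|V|=6$, and $Z$ is
isomorphic to $\cO$ or $\cP$.
\end{lem}

\begin{proof}
Let $\infty$ be a vertex of a triangle of $Z$. Its link, the graph of pairs
$\{x,y\}$ with $\{\infty,x,y\}\in Z$, has an edge and has even degrees, so it
contains a cycle. By the second hypothesis, the length $k$ of this cycle is not
$3$. Thus $k$ is $4$ or $5$. Label the cycle by $\ZZ/k$ in cyclic order.

By the first hypothesis, each pair $\{i,i+1\}$ lies in a triangle
$\{i,i+1,w_i\}\in Z$ with $w_i\ne\infty$. By the second, $w_i$ is neither $i-1$
nor $i+2$. If $k=4$, then $V$ must have a sixth vertex $\infty'$, and
$w_i=\infty'$ for all $i$. If $k=5$, then $w_i=i+3$ for all $i$. Hence $Z$
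contains $\cO$ or $\cP$. By Lemma~\ref{lem:two}(2) and the second hypothesis,
it contains no other triangle.
\end{proof}

We can now prove \cite[Theorem~5.16]{HU}, along with its counterpart for
smaller vertex sets.

\begin{thm}\label{thm:six}
For a $3$-uniform hypergraph $H=(V,\cH)$ with $|V|\le6$, the following are
equivalent.
\begin{enumerate}
\item $H$ is a point hypergraph.
\item $H$ satisfies the tetrahedron condition and is not an octahedral
obstruction.
\end{enumerate}
\end{thm}

\begin{proof}
If a four-element set $Q$ contains exactly one non-face, then $t_Q$ is a
witness of weight $1$. An octahedral obstruction has such a witness by
Lemma~\ref{lem:two}(4). So (1) implies (2) by Lemma~\ref{lem:criterion}(1).

For the converse, let $H$ be non-point and satisfy the tetrahedron condition.
We show that $H$ is an octahedral obstruction. By
Lemma~\ref{lem:criterion}(2), witnesses exist; let $m$ be their least weight.
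Write $\odd(z)$ for the set of triangles with odd coefficient in $z$. Call a
witness $z$ \emph{minimal} if it has weight $m$ and, subject to this,
$|\odd(z)|$ is as small as possible. Let $z$ be a minimal witness, let $N$ be
its non-face, and put $Z=\odd(z)$.

\smallskip
\emph{Step 1. If a four-element set $Q$ contains at least three triangles of
$\cH\cup Z$, then there is a witness $z'$ of weight $m$ such that $\odd(z')$ is
the symmetric difference of $Z$ and $\binom Q3$.}

If all four triangles of $Q$ are faces, take $z'=z+t_Q$. Otherwise $Q$ contains
at least two non-faces, by the tetrahedron condition. The only non-face that
can belong to $\cH\cup Z$ is $N$. Hence $Q$ contains exactly two non-faces, $N$
and another one $N'$, and $N\in Z$. In particular, $m$ is odd. Take
$z'=z\pm m\,t_Q$, with the sign that cancels $N$. The only non-face in
$\supp(z')$ is $N'$, with coefficient $\pm m$. In both cases we added an odd
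multiple of $t_Q$, so $\odd(z')$ is as stated.

\smallskip
\emph{Step 2. We have $|V|=6$, and $Z$ is isomorphic to $\cO$ or $\cP$.}

The set $Z$ is nonempty, since otherwise $z/2$ would be a witness of smaller
weight. Reducing $\partial z=0$ modulo $2$ shows that every pair lies in an
even number of triangles of $Z$. No four-element set contains three triangles
of $Z$, since Step~1 would then give $|\odd(z')|<|Z|$. Now apply
Lemma~\ref{lem:link}. Note that this step holds for every minimal witness.

\smallskip
\emph{Step 3. We have $\cH\subset Z$.}

Suppose that some face is not in $Z$. By Lemma~\ref{lem:two}(2), it lies in a
set $Q=\{x,y,u,v\}$ containing two triangles $\{x,y,u\}$ and $\{x,y,v\}$ of
$Z$. As seen in Step~2, $Q$ contains no third triangle of $Z$. Step~1 gives a
witness $z'$ of weight $m$ for which $Z'=\odd(z')$ arises from $Z$ by the edge
flip
\[
\{x,y,u\},\ \{x,y,v\}\quad\longmapsto\quad\{x,u,v\},\ \{y,u,v\}.
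\]
Since $|Z'|=|Z|$, the witness $z'$ is also minimal. By Step~2 and
Lemma~\ref{lem:two}(1), the vertex $x$ lies in exactly $|Z|/2$ triangles of
each of $Z$ and $Z'$. But the flip lowers this number by one, a contradiction.

\smallskip
We now have
\[
\cH\subset Z\subset\supp(z)\subset\cH\cup\{N\}.
\]
Since $H$ is non-point, Lemma~\ref{lem:two}(3) rules out $Z=\cH$. Hence
$Z=\supp(z)=\cH\cup\{N\}$. By Lemma~\ref{lem:two}(4), $Z$ is not isomorphic to
$\cP$. So $Z$ is an octahedron and $\cH=Z\setminus\{N\}$, as required.
\end{proof}

\begin{rem}
The theorem holds, with the same proof, over any infinite field of
characteristic different from $2$. In Lemma~\ref{lem:criterion}(2), replace the
base $2$ by an element $t\in\kk^\times$ with $t^{\nu(\partial\vec N)}\ne1$ for
every non-face $N$; this excludes only finitely many $t$. The only other use of
the field is the inequality $-1\ne1$ in Lemma~\ref{lem:two}(3).
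\end{rem}

\section{Hypergraphs from orientable surfaces}

In this section, which is independent of the previous one, we prove
\cite[Theorem~3.12]{HU} by locating all possible witnesses.

Let $K$ be a finite triangulation of a connected orientable closed surface
$|K|$, with vertex set $V(K)$ and set of triangles $K_2$. A \emph{nonfacial
$3$-cycle} is a triple $C\notin K_2$ whose three pairs are edges of $K$. These
edges form a curve $\gamma_C$, and $C$ is \emph{separating} if
$|K|\setminus\gamma_C$ is disconnected.

Orient the triangles of $K$ coherently. If $c=\sum_{T\in K_2}c_T\vec T$ and $e$
is the common edge of two triangles $T,T'\in K_2$, then
\begin{equation}\label{eq:jump}
\text{the coefficient of $e$ in $\partial c$ is $\pm(c_T-c_{T'})$.}
\end{equation}
A path on the surface can be moved off the vertices. So any two triangles of
$K$ are joined by a sequence of triangles in which consecutive terms share an
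edge. If $C$ is a nonseparating nonfacial $3$-cycle, the shared edges can be
chosen outside $\gamma_C$. In particular, $c$ is a cycle exactly when all the
$c_T$ are equal.

\begin{lem}\label{lem:surface}
Suppose that $K$ has no separating nonfacial $3$-cycle. Let $U\subset V(K)$ and
$\cH\subset K_2\cap\binom U3$. If $|K_2\setminus\cH|\ne1$, then $(U,\cH)$ is a
point hypergraph.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:criterion}(2), it suffices to rule out a witness $z$. Let $N$
be its non-face. If $N\in K_2$, then $z$ is a nonzero cycle on $K$, so
$\supp(z)=K_2$. This gives $K_2\setminus\cH=\{N\}$, contrary to the assumption.

If $N\notin K_2$, write $z=c-m\vec N$, where $c$ is a chain on $K$ and $m\ne0$.
Since $\partial c=m\,\partial\vec N$, the triple $N$ is a nonfacial $3$-cycle.
By \eqref{eq:jump}, the coefficients of $c$ agree across every edge outside
$\gamma_N$. As $N$ is not separating, they are all equal. Hence $\partial c=0$,
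a contradiction.
\end{proof}

For $D\subset K_2$, put $H_D=(V(K),K_2\setminus D)$. The sub-hypergraph of
$(V,\cH)$ \emph{induced} on $U\subset V$ is $(U,\cH\cap\binom U3)$. A non-point
hypergraph is \emph{induced-minimal} if every proper subset of its vertices
induces a point hypergraph.

\begin{thm}\label{thm:surface}
Let $F\in K_2$. Then $H_{\{F\}}$ is non-point, and the following are
equivalent.
\begin{enumerate}
\item $H_{\{F\}}$ is induced-minimal.
\item $H_\varnothing$ is a point hypergraph.
\item Every $H_D$ with $|D|\ne1$ is a point hypergraph.
\item No nonfacial $3$-cycle of $K$ is separating.
\end{enumerate}
\end{thm}

\begin{proof}
The cycle $\sum_{T\in K_2}\vec T$ is a witness of weight $1$ for $H_{\{F\}}$,
which is therefore non-point. Lemma~\ref{lem:surface} shows that (4) implies
(3). It also shows that (4) implies (1), since removing a vertex removes at
least three triangles of $K$. Clearly (3) implies (2).

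It remains to show that (1) and (2) both fail when $K$ has a separating
nonfacial $3$-cycle $C$. Choose a component of $|K|\setminus\gamma_C$ that does
not contain the interior of $F$, and let $c$ be the sum of the oriented
triangles whose interiors it contains. The coefficients of $c$ are not all
equal, so $\partial c\ne0$. By \eqref{eq:jump}, the $1$-cycle $\partial c$ is
supported on $\gamma_C$ and has coefficients in $\{0,\pm1\}$. Thus
$\partial c=\partial\vec C$ for one orientation of $C$. Then $z=c-\vec C$ is a
witness of weight $1$ for $H_\varnothing$, and (2) fails.

Choose a vertex $v\in F\setminus C$. Every triangle of $K$ through $v$ has its
interior in the same component as that of $F$, so no triangle of $\supp(z)$
contains $v$. Hence $z$ is also a witness of weight $1$ for the sub-hypergraph
of $H_{\{F\}}$ induced on $V(K)\setminus\{v\}$, and (1) fails.
\end{proof}

As in \cite[Corollaries~3.16 and~3.17]{HU}, bipyramids give the following
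consequence.

\begin{cor}
No finite list of forbidden induced sub-hypergraphs characterizes point
hypergraphs.
\end{cor}

\begin{proof}
Such a list would have to contain every induced-minimal non-point hypergraph,
up to isomorphism. For $n\ge4$, the bipyramid over an $n$-gon has no nonfacial
$3$-cycle, so Theorem~\ref{thm:surface} provides one with $n+2$ vertices.
\end{proof}

\end{document}
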